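# Vector meson couplings to the constituent quark axial current to all orders in the gluon exchange, in the vacuum and with a magnetic field of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous coupling of light vector mesons to the constituent quark axial current was derived by Braghin in the Global Color Model for one gluon exchange, degenerate quarks and first order in a magnetic field. These restrictions are removed here, at leading order in $1/N_c$, for every bounded, non-negative, non-increasing and integrable gluon propagator in a Feynman-like gauge. The sum over gluon exchanges converges at any coupling strength, uniformly in the field. In the vacuum, at every spacelike meson momentum, the anomalous form factor is at most $(\sup A-1)/\inf(p^2+M^2)$ times the largest value of the minimal coupling, where $A$ and $M$ are the dressing functions of the quark. This constant is optimal. At zero meson momentum the form factor obeys a sum rule that involves only $A$ and $M$. In a magnetic field, the leading coupling of neutral mesons carries no power of momentum and has a bound independent of the field and of the quark mass. In strong fields it becomes as large as the whole gluon-induced part of the minimal coupling.

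## 1 Introduction

The axial current of a constituent quark is normally probed by the pion and by the axial mesons. Vector mesons also reach it, through a vertex built with the Levi-Civita tensor. Braghin [1] obtained this vertex for the $\rho$ and the $\omega$ by expanding a quark determinant. He estimated that it is smaller than the minimal coupling by about $1/M^{*2}$, where $M^*$ is the constituent mass, and he proposed that it might be quantized. The same Dirac structure appears in the quark-photon vertex, where its coefficient is called $\tau_8$ [2]. The Ward–Takahashi identity does not fix it, and it has been modelled in studies of the quark magnetic moment [3].

In the Global Color Model (GCM) [4] the interaction is strong enough to break chiral symmetry, so a single gluon exchange is not a controlled approximation. At leading order in $1/N_c$ a whole ladder contributes. Frank [5] reduced the ladder for the vector vertex to five coupled equations. He solved them numerically, and also in closed form for a delta-function interaction (see also [6]). Numerical solutions for more realistic interactions followed [7]. Each of these calculations treats one chosen interaction. No estimate of the anomalous form factor for a whole class of interactions at strong coupling seems to be available.

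Magnetic fields in heavy ion collisions can exceed $M^{*2}/e$ [8], whereas Ref. [1] keeps only the first order in the field. For arbitrary fields the fermion-photon vertex has recently been computed at one loop [9]. Meson mixings are known for contact interactions [10], and the quark gap equation, including its spin-dependent terms, has been studied with numerical and approximate methods [11].

In the present work the coupling is treated to all orders in both the gluon exchange and the field. The main result is the optimal inequality (12), which turns the estimate of Ref. [1] into an exact statement and extends it to unequal quark masses. It is accompanied by the sum rule (16) and, in a magnetic field, by the bound (19) and the limit (23). In each case the gap equation is what controls the ladder.

Section 2 establishes convergence and treats the vacuum. Section 3 treats the magnetic field and the question of quantization. Section 4 uses a solvable interaction to show that the vacuum bound cannot be improved. The last section contains a summary and the limitations.

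## 2 Quark determinant and anomalous couplings to all orders

The metric is Euclidean, the $\gamma_\mu$ are Hermitian, $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\int_k=\int d^4k/(2\pi)^4$. The gluon propagator, multiplied by $4g^2/3$, is taken to be $\delta_{\mu\nu}D(k^2)$, as is usual in the GCM. The form factor of Ref. [1] depends on the gluon only through one scalar function, which plays the role of $D$. It is assumed that

$$
D\ge0 \text{ is bounded and non-increasing},\qquad 0<\eta\equiv\int_kD<\infty . \tag{1}
$$

Then $\zeta\equiv\int_kD/k^2$ is also finite. A slowly decreasing propagator needs an ultraviolet cutoff to satisfy (1). Nothing is assumed about the strength of $D$.

Flavor $f$ has charge $q_f$ and current mass $m_f>0$. Let $\Pi_f=-i\partial-q_f\mathcal A$, where $\mathcal A$ describes a constant field $B_0$ along the third axis. At leading order in $1/N_c$, the bosonized action containing the quark determinant is evaluated at its stationary point [4]. This gives the rainbow equation

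$$
S_f^{-1}=i{\not\!\Pi}_f+m_f+\Sigma_f,\qquad \Sigma_f=\mathcal K[S_f],\qquad
\mathcal K[X]=\int_kD(k^2)\,\gamma_\alpha e^{ikx}Xe^{-ikx}\gamma_\alpha . \tag{2}
$$

A local vector meson with bounded profile $V_\mu(x)$ adds $i{\not\!V}$ to the Dirac operator, between flavors $f$ and $f'$. The resulting shift of the stationary point gives the coupling $\mathcal L=i\bar\psi_f\Gamma\psi_{f'}$, where

$$
\Gamma={\not\!V}+L\Gamma,\qquad LX=-\mathcal K[S_fXS_{f'}] . \tag{3}
$$

Ref. [1] keeps the axial part of $L{\not\!V}$, with constant-mass propagators. The contraction $\gamma_\alpha\cdots\gamma_\alpha$ multiplies scalar, vector, tensor and axial matrices by $4,-2,0$ and $2$, respectively.

Equations (2) and (3) are read as operator equations on square-integrable spinors, so all Landau levels and Schwinger phases are included. Below, $\mathrm{Re}\,X=(X+X^\dagger)/2$. The map $\mathcal K$ preserves positivity and satisfies $\|\mathcal K[X]\|\le4\eta\|X\|$.

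The propagator is selected by the argument of Helton, Rashidi Far and Speicher [12]. It rests on the Earle–Hamilton theorem [13]: if a holomorphic map sends a bounded domain of a complex Banach space into itself, at a positive distance from the boundary, then it has a unique fixed point and its iterates converge to that point.

Take the domain $\mathrm{Re}\,\Sigma>-m/2$, $\|\Sigma\|<m+8\eta/m$. There $(i{\not\!\Pi}+m+\Sigma)^{-1}$ has non-negative real part and norm at most $2/m$. Its image under $\mathcal K$ therefore lies at distance at least $m/2$ from the boundary. Hence (2) has exactly one solution with $\mathrm{Re}\,\Sigma\ge0$. It is the limit of the iteration started at $\Sigma=0$, and it obeys $\|S\|\le1/m$ and $\|\Sigma\|\le4\eta/m$.

With this solution the ladder converges for every $B_0$, for neutral and charged mesons alike. The partial sums $\Gamma_n=\sum_{j=0}^nL^j{\not\!V}$ satisfy

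$$
\|\Gamma-\Gamma_n\|\le\frac{\theta^{\,n+1}}{(1-\theta)^2}\,\|{\not\!V}\|,\qquad
\theta=\frac{4\eta}{4\eta+\min(m_f^2,m_{f'}^2)}<1 . \tag{4}
$$

To prove this, the real part of the gap equation is used as a weight, as in the stability theory of matrix Dyson equations [14]. Put $W=m+\mathrm{Re}\,\Sigma$, so that $m\le W\le m/(1-\theta)$. Since $\mathrm{Re}\,S=SWS^\dagger=S^\dagger WS$, Eq. (2) gives

$$
\mathcal K[SWS^\dagger]=\mathcal K[S^\dagger WS]=W-m\le\theta W .
$$

Define $\|X\|_*=\|W_f^{-1/2}XW_{f'}^{-1/2}\|$ and $U=e^{-ikx}\gamma_\alpha$. For any spinors $u,v$, the Cauchy–Schwarz inequality yields

$$
\begin{aligned}
|(u,LXv)|&\le\|X\|_*\sum_\alpha\int_kD\,\|W_f^{1/2}S_f^\dagger Uu\|\,\|W_{f'}^{1/2}S_{f'}Uv\|\\
&\le\theta\,\|X\|_*\,(u,W_fu)^{1/2}(v,W_{f'}v)^{1/2}.
\end{aligned}
$$

Thus $\|LX\|_*\le\theta\|X\|_*$. Summing the geometric series gives a factor $\theta^{n+1}/(1-\theta)$, and returning to the ordinary norm costs a further $1/(1-\theta)$. This proves (4).

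Because $1-L$ is invertible, the solution of (2) depends analytically on a small added $V$. A constant flavor-diagonal $V$ is a pure gauge, and $\mathcal K$ commutes with gauge transformations. Uniqueness then gives the Ward identity

$$
i\Gamma=V_\mu\,\partial S^{-1}/\partial\Pi_\mu\qquad(V\text{ constant}). \tag{5}
$$

### 2.1 The form factor in the vacuum

For $B_0=0$ write $S^{-1}=A\,(i{\not\!p}+M)$ and $E^2=p^2+M^2$. The meson has real Euclidean momentum $Q$ and the quarks have momenta $p_\pm=p\pm Q/2$. A subscript $+$ refers to flavor $f$ at momentum $p_+$, and a subscript $-$ to flavor $f'$ at $p_-$.

The vertex is $O(4)$ covariant and has no tensor part. For a polarization orthogonal to $p$ and $Q$ it must therefore be

$$
\Gamma={\not\!V}\left(G+\tfrac12F\,[{\not\!p},{\not\!Q}]\right). \tag{6}
$$

For a polarization in the plane of $p$ and $Q$, it lies in the algebra generated by ${\not\!p}$ and ${\not\!Q}$, which contains no axial matrix. So $G(p,Q)$ is the minimal coupling, and the complete coupling to the axial current is

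$$
\mathcal L_{vja}=iF(p,Q)\,\epsilon_{\mu\rho\sigma\nu}V_\mu p_\rho Q_\sigma\,j^A_\nu,\qquad
j^A_\nu=\bar\psi_f(p_+)\gamma_5\gamma_\nu\psi_{f'}(p_-). \tag{7}
$$

Let $k_T$ be the part of $k$ orthogonal to $Q$. For a function $h$ of $k_T^2$ and $k\cdot Q$, define

$$
\langle h\rangle(p)=\int_kD\big((p-k)^2\big)\,\frac{k_T\cdot p_T}{p_T^2}\,h(k).
$$

This operation preserves positivity. Indeed, when $k_T$ is paired with $-k_T$, the point with $k_T\cdot p_T>0$ is the closer one to $p$, and $D$ is non-increasing.

The exact form factor obeys

$$
F=2\left\langle\frac{G+(k_+\!\cdot k_--M_+M_-)F}{A_+A_-E_+^2E_-^2}\right\rangle . \tag{8}
$$

To derive it, split $V$ inside the loop into a part in the plane of $k$ and $Q$ and an orthogonal part $V_1$. Only $V_1$ can produce an axial matrix. With $w=\frac12[{\not\!k},{\not\!Q}]$, its contribution to $S_f\Gamma S_{f'}$ is

$$
{\not\!V}_1\,\frac{(i{\not\!k}_++M_+)(G+Fw)(-i{\not\!k}_-+M_-)}{A_+A_-E_+^2E_-^2}.
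$$

The matrix $w$ anticommutes with ${\not\!k}_\pm$, and ${\not\!k}_+{\not\!k}_-=k_+\cdot k_--w$. The coefficient of $w$ in the numerator is therefore $-G-(k_+\cdot k_--M_+M_-)F$. In (3) the axial matrix ${\not\!V}_1w$ acquires a factor $-2$, and the integration projects $k_T$ onto $p_T$. This gives (8).

For massless quarks, Eq. (8) is contained in the system of Ref. [5]. Setting $A=G=1$, $M=M^*$ and $F=0$ on its right side gives, up to normalization, the integral in Eq. (11) of Ref. [1], with the projection factor made explicit.

The same operation occurs in the vector part of the gap equation. Evaluating that part at $p_\pm$ and projecting onto $p_T$ gives

$$
A_\pm-1=2\left\langle\frac1{A_\pm E_\pm^2}\right\rangle . \tag{9}
$$

By positivity, every iterate of the gap equation has $A\ge1$, and so does the limit. In particular $1/(AE^2)\le1/k^2$. The average of $p\cdot(p-l)/[p^2(p-l)^2]$ over the directions of $l$ equals $(2p^2-l^2)/(2p^4)$ for $l^2<p^2$ and $1/(2l^2)$ otherwise. It follows that

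$$
0\le A-1\le\min(\zeta,\;2\eta/p^2). \tag{10}
$$

### 2.2 Comparison with the minimal coupling

The couplings to normalized quark fields are $\hat F=F/\sqrt{A_+A_-}$ and $\hat G=G/\sqrt{A_+A_-}$. Define

$$
a_f=\sup_pA_f,\qquad\mu_f=\inf_pE_f,\qquad\kappa=\sqrt{(1-1/a_f)(1-1/a_{f'})}<1 .
$$

For every $D$ obeying (1), every pair of quark masses and every spacelike $Q$,

$$
|\hat F(p,Q)|\le\frac{\sqrt{(1-1/A_+)(1-1/A_-)}}{1-\kappa}\;\sup_k\frac{|\hat G(k,Q)|}{E_+E_-}. \tag{11}
$$

In particular,

$$
\boxed{\;\sup_p|\hat F|\le\frac{\kappa}{1-\kappa}\,\frac{\sup_p|\hat G|}{\mu_f\mu_{f'}}\;},\qquad
\frac{\kappa}{1-\kappa}=a-1\ \text{ for equal masses}. \tag{12}
$$

The gluon propagator and the cutoff do not appear explicitly, and there is no inverse power of a current mass.

For the proof, rewrite (8) as

$$
\hat F=T\!\left[\frac{\hat G}{E_+E_-}+\chi\hat F\right],\qquad
T[h]=\frac2{\sqrt{A_+A_-}}\left\langle\frac h{\sqrt{A_+A_-}\,E_+E_-}\right\rangle, \tag{13}
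$$

where $\chi=(k_+\cdot k_--M_+M_-)/(E_+E_-)$. This $\chi$ is the cosine of the angle between the five-vectors $(k_+,M_+)$ and $(k_-,-M_-)$, so $|\chi|\le1$. The operator $T$ is positive. The Cauchy–Schwarz inequality, followed by (9), gives

$$
T[1]\le\frac2{\sqrt{A_+A_-}}\left\langle\frac1{A_+E_+^2}\right\rangle^{1/2}\left\langle\frac1{A_-E_-^2}\right\rangle^{1/2}
=\sqrt{\Big(1-\frac1{A_+}\Big)\Big(1-\frac1{A_-}\Big)}\le\kappa . \tag{14}
$$

It remains to check that $\hat F$ is bounded. The partial sums $\Gamma_n$ obey (13) with $\hat F_{n+1}$ on the left and $\hat G_n,\hat F_n$ on the right, starting from $\hat F_0=0$. By (4), the $G_n$ are uniformly bounded and $F_n\to F$ for $p_T\ne0$. By (14), the $\hat F_n$ are then uniformly bounded, and so is $\hat F$.

Now put $g_0=\sup|\hat G|/(E_+E_-)$. Equation (13) gives $|\hat F|\le T[1]\,(g_0+\sup|\hat F|)$. Taking the supremum yields $\sup|\hat F|\le\kappa g_0/(1-\kappa)$, which implies (12). Inserting this back yields (11).

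The same estimate shows that iterating (13) at given $\hat G$ converges with ratio $\kappa$. If $a\le2$, each step at least halves the error, however light the quarks are.

The axial mesons are covered as well. Write their vertex as $\Gamma'\gamma_5$ and move $\gamma_5$ to the right in (3). Then $\Gamma'$ obeys the vector equation with $M_-\to-M_-$. Since $|\chi|\le1$ still holds, (11) and (12) also bound their anomalous coupling to the vector current.

### 2.3 Zero meson momentum and a sum rule

Take equal masses and let $Q\to0$. The propagator is uniformly continuous, because $\Sigma$ is the convolution of an integrable function with a bounded one. Equations (4) and (5) then give $\hat G\to1$ uniformly. Equation (13) becomes a closed equation for $\hat F(p)\equiv\hat F(p,0)$, and (11) becomes

$$
|\hat F(p)|\le\frac a{\mu^2}\Big(1-\frac1{A(p)}\Big)\le\frac{a-1}{\mu^2}. \tag{15}
$$

The sign is also fixed whenever $(a-1)\sup(M^2-p^2)\le\mu^2$. Under this condition, $0\le h\le(a-1)/\mu^2$ implies $1+(k^2-M^2)h\ge0$. The iteration of (13) therefore preserves this range, and $\hat F\ge0$.

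A weighted average of $\hat F$ is known exactly:

$$
\lim_{\Lambda\to\infty}\int_{|p|<\Lambda}d^4p\;\frac{p^2\,[p^2+(2A-1)M^2]}{A\,E^4}
\left[\hat F(p)-\frac{A-1}{p^2+(2A-1)M^2}\right]=0 . \tag{16}
$$

To prove this, put $h=1/(AE^2)$ and $u=[1+(p^2-M^2)\hat F]/E^2$. Equations (8) and (9) read $F=2\langle hu\rangle$ and $A-1=2\langle h\rangle$. The integrand of (16) equals

$$
p^2h\,[F-(A-1)u]=2\int_kD\big((p-k)^2\big)\,(p\cdot k)\,h(p)h(k)\,[u(k)-u(p)] .
$$

The expression under the integral is antisymmetric in $p$ and $k$, so only the region $|p|<\Lambda<|k|$ contributes. By (10) and (15), $h\le1/p^2$ and $|u|\le\text{const}/p^2$. In that region the expression is therefore at most $\text{const}\cdot D/(\Lambda|p|^3)$ in absolute value. At fixed $l=k-p$, the momentum $p$ lies in the shell $\Lambda-|l|<|p|<\Lambda$. The integral in (16) is thus bounded by

$$
\text{const}\int_lD(l^2)\min(1,|l|/\Lambda),
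$$

which tends to zero by dominated convergence.

The weight in (16) is positive. Hence $\hat F$ cannot lie everywhere above, or everywhere below, the explicit function $(A-1)/[p^2+(2A-1)M^2]$.

## 3 Anomalous couplings under a magnetic field of any strength

For general meson momentum and charge, the coupling at $B_0\ne0$ is the axial part of the convergent series in (4). More can be said for flavor-diagonal mesons at zero momentum.

Fix a flavor of charge $q$. In this section $p=(p_3,p_4)$, and

$$
b=|qB_0|,\qquad s=-i\,\mathrm{sgn}(qB_0)\gamma_1\gamma_2,\qquad P_{\uparrow,\downarrow}=\tfrac12(1\pm s),\qquad\Pi_\perp^2=(2n+1)b .
$$

Since ${\not\!\Pi}_\perp^{\,2}=2b(n+P_\downarrow)$, the Landau level $\ell\ge1$ joins the states $(\uparrow,\ell)$ and $(\downarrow,\ell-1)$. The state $(\uparrow,0)$ is unpaired. It is shown below that

$$
S^{-1}=\mathcal B+i{\not\!p}\,(A_\uparrow P_\uparrow+A_\downarrow P_\downarrow)+iY . \tag{17}
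$$

Here $\mathcal B$ and $A_{\uparrow,\downarrow}$ are real functions of $n$ and $p^2$. The operator $Y$ is Hermitian and linear in $\gamma_1,\gamma_2$. It connects the two states of level $\ell$, with $Y^2=c_\ell^2(p^2)$ and $c_0=0$.

Put $A_\parallel=(A_\uparrow+A_\downarrow)/2$ and $C=(A_\downarrow-A_\uparrow)/2$. For $V$ in the $(3,4)$ plane with $V\cdot p=0$, the Ward identity (5) gives exactly

$$
\Gamma={\not\!V}(A_\parallel-Cs),\qquad
\mathcal L_{vjaB}=-\mathrm{sgn}(qB_0)\,C(n,p)\,\epsilon_{12\mu\nu}V_\mu j_\nu^A . \tag{18}
$$

Other polarizations involve derivatives of the same functions. For every field, every $n$ and every quark mass,

$$
|C|\le\min\{A_\parallel-1,\ \zeta_p\},\qquad
\zeta_p\equiv\frac1{p^2}\int_{k,\;k_\parallel^2<p^2}D\;\le\;\zeta . \tag{19}
$$

The form (17), together with $A_{\uparrow,\downarrow}\ge1$, is proved along the iteration of (2). Both hold for $\Sigma=0$. Suppose they hold at some step.

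The matrix $i{\not\!p}/|p|$ squares to $-1$, commutes with $s$ and anticommutes with $Y$. Treating it as an imaginary unit, the spin-diagonal blocks of $S^{-1}$ become $z_{\uparrow,\downarrow}=\mathcal B+i|p|A_{\uparrow,\downarrow}$. Block inversion gives the spin-diagonal blocks $\xi$ of $S$:

$$
\frac1{\xi_\uparrow(\ell)}=z_\uparrow(\ell)+\frac{c_\ell^2}{\bar z_\downarrow(\ell-1)},\qquad
\frac1{\xi_\downarrow(\ell-1)}=z_\downarrow(\ell-1)+\frac{c_\ell^2}{\bar z_\uparrow(\ell)} . \tag{20}
$$

Both right sides have imaginary part at least $|p|$. Hence $\sigma\equiv-\mathrm{Im}\,\xi/|p|$ satisfies $0\le\sigma\le1/p^2$.

The spin-flip blocks of $S$ contain a tensor term, which $\mathcal K$ removes, and a term linear in $\gamma_1,\gamma_2$. The latter is anti-Hermitian because $\gamma_5S\gamma_5=S^\dagger$. Conjugation by $e^{ikx}$ shifts $\Pi$ by $-k$, and the average over the direction of $k_\perp$ preserves the amount by which an operator changes $n$. So the next iterate again has the form (17).

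Using $\gamma_\alpha{\not\!p}P_{\uparrow,\downarrow}\gamma_\alpha=-2{\not\!p}P_{\downarrow,\uparrow}$, the new functions are

$$
A_{\uparrow,\downarrow}(n,p)=1+2\int_kD(k^2)\,\frac{p\cdot p'}{p^2}\sum_{n'}w_{nn'}\,\sigma_{\downarrow,\uparrow}(n',p'),\qquad p'=p-k_\parallel . \tag{21}
$$

Here $w_{nn'}(k_\perp^2)\ge0$ is the probability that a momentum shift $k_\perp$ takes orbit $n$ to orbit $n'$. These probabilities sum to one, and $w_{00}=e^{-k_\perp^2/2b}$. Pairing $p'$ with $-p'$ shows, as before, that the integral preserves positivity. Hence $A_{\uparrow,\downarrow}\ge1$ at the next step, and also in the limit. This gives $|C|\le A_\parallel-1$.

For the second bound, insert $\sigma\le1/p'^2$ in (21). In two dimensions, the average of $p\cdot p'/p'^2$ over the direction of $k_\parallel$ is $1$ for $k_\parallel^2<p^2$ and $0$ for $k_\parallel^2>p^2$. Therefore $1\le A_{\uparrow,\downarrow}\le1+2\zeta_p$, and $|C|\le\zeta_p$. Finally, $D(k^2)\le D(k_\perp^2)$ gives $\zeta_p\le(16\pi^2)^{-1}\int_0^\infty D(t)\,dt=\zeta$.

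### 3.1 Weak and strong fields

The term of first order in $B_0$ is the linear response of the vacuum to the photon field. It is obtained by putting $V=-q\mathcal A$ in (7) at long wavelength. The axial self-energy is then $-ibF{\not\!p}\,s$, and comparison with (17) gives

$$
C=bF,\qquad\mathcal L_{vjaB}=-qB_0\,F\,\epsilon_{12\mu\nu}V_\mu j^A_\nu\qquad(\text{first order in }B_0). \tag{22}
$$

Here $F$ is the full vacuum form factor at $Q=0$ and squared quark momentum $p^2+\Pi_\perp^2$. This step is the ordinary weak-field expansion. No estimate of its remainder is claimed, and no other result depends on it.

Every term in Eq. (33) of Ref. [1] carries one quark momentum and one meson momentum. The coupling (22) carries neither, so it is the leading magnetic effect at low momenta.

By (19), the linear growth in (22) cannot continue. For $b\to\infty$ at fixed $p\ne0$,

$$
C(0,p)=\int_k\frac{D(k^2)\;p\cdot p'}{p^2\,[p'^2+\mathcal B^2(0,p')]}+o(1),\qquad
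\frac{C(0,p)}{A_\parallel(0,p)-1}\to1 . \tag{23}
$$

To see this, note that $\|\Sigma\|\le4\eta/m$ implies $\|S\|\le(\sqrt{2b\ell}-4\eta/m)^{-1}$ on level $\ell$, once the bracket is positive. So $|p|\sigma\to0$ uniformly for all states except $(\uparrow,0)$, and (21) gives $|p|(A_\uparrow-1)\to0$ uniformly. For the remaining state, $\xi_\uparrow(0)=1/z_\uparrow(0)$ with $\mathcal B\ge m$, and $w_{00}\to1$. Dominated convergence in (21) then yields the first relation.

Since $\mathcal B\le m+4\eta/m$ and the kernel is positive, the integral in (23) stays above a positive number independent of $b$. The second relation follows from $A_\parallel-1-C=A_\uparrow-1\to0$.

Thus in a strong field the axial coupling is as large as the gluon-induced vector coupling. The two cancel for quarks in the lowest Landau level and add for the opposite spin.

Equation (23) also shows that $\zeta_p$ in (19) is optimal. Replace $D$ by $\lambda D$, take $m\propto\sqrt\lambda$, and let $\lambda\to0$ after $b\to\infty$. Then $\mathcal B\to0$ and $C/\zeta_p\to1$.

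### 3.2 On the quantization of the coupling

The action of (7) is a single-valued four-dimensional expression, linear in the meson amplitude. Unlike a Wess–Zumino–Witten term, it needs no five-dimensional extension, so no consistency condition restricts its coefficient. Section 4 shows explicitly that its dimensionless strength varies continuously. The coupling is therefore not quantized.

It does enter an integer relation. For every $p$, every $b>0$ and every coupling strength,

$$
\sum_{n=0}^\infty\Big[\mathcal B\,\mathrm{Re}(\xi_\uparrow-\xi_\downarrow)+p^2A_\parallel(\sigma_\uparrow-\sigma_\downarrow)-p^2C\,(\sigma_\uparrow+\sigma_\downarrow)\Big](n,p)=1 . \tag{24}
$$

The summand equals $\mathrm{Re}(z_\uparrow\xi_\uparrow-z_\downarrow\xi_\downarrow)$. By (20), the value of $z_\uparrow\xi_\uparrow$ at $\ell\ge1$ is the complex conjugate of the value of $z_\downarrow\xi_\downarrow$ at $\ell-1$. Also $z_\uparrow\xi_\uparrow=1$ at $\ell=0$. The sum up to $N$ therefore telescopes to $1-\mathrm{Re}(z_\downarrow\xi_\downarrow)(N)$. The last term vanishes as $N\to\infty$, because $z_\downarrow$ is bounded and $\xi_\downarrow\to0$. The integer counts the unpaired lowest level, so (24) is a dressed form of the Aharonov–Casher counting [15].

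## 4 Analytical results

The interaction of Munczek and Nemirovsky [16] is $D=(2\pi)^4\eta\,\delta^4(k)$, the zero-width limit of the class (1). For it $\langle h\rangle=\eta h$, and the proof of (11) applies unchanged. With $x=4\eta/(A^2E^2)$, the gap equation becomes

$$
A=\frac2{2-x},\qquad AM=\frac m{1-x},\qquad E^2=\eta\,\frac{(2-x)^2}x,\qquad0<x<1 .
$$

At $Q=0$, Eq. (8) gives

$$
\hat F(p)=\frac{A-1}{p^2+(2A-1)M^2}. \tag{25}
$$

The sum rule (16) thus holds point by point for this interaction.

The constant in (12) and (15) is reached at both ends of the mass range.

* For $m^2\gg\eta$, one has $a-1\simeq2\eta/m^2$, $\mu^2\simeq m^2$ and $\hat F(0)\simeq2\eta/m^4$. The ratio of $\hat F(0)$ to the bound tends to one.
* For any $m$, one has $A<2$ and $E^2>\eta$, so the bound is at most $1/\eta$. Let $m\to0$ at fixed $p^2>\eta$. Then $x$ stays away from $1$, so $M\to0$ and $\hat F\to(A-1)/p^2$. This tends to $1/\eta$ as $p^2$ decreases to $\eta$.

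The constant therefore cannot be lowered, either at weak coupling or with dynamically broken chiral symmetry.

The dimensionless strength at $p=0$ is $M^2\hat F=(A-1)/(2A-1)$. As $m$ decreases from infinity to zero, it takes every value between $0$ and $1/3$. This is the continuous variation used in Section 3.2.

There is also an independent check at $Q\ne0$. For $m=0$ and $p_\pm^2\le\eta$, one has $A=2$ and $E_\pm^2=\eta$, and (8) reduces to

$$
G=(2\eta-p_+\cdot p_-+M_+M_-)\,F .
$$

Frank's closed solution, Eq. (27) of Ref. [5], satisfies this identically. His parameter $\eta^2$ equals $4\eta$ here, his $\lambda_3^T$ is $G$, and his $\lambda_5^T/\eta^2$ is $F=4/(6\eta-4p^2+3Q^2)$.

## 5 Final remarks

The coupling of vector mesons to the constituent quark axial current has been summed to all orders in the gluon exchange, for unequal quark masses and any constant magnetic field. In the vacuum, the $1/M^{*2}$ suppression estimated in Ref. [1] survives at strong coupling as the optimal inequality (12). The mass scale is $\inf(p^2+M^2)$ and the coefficient is $\sup A-1$. Together with the sum rule (16), this allows a model for $\tau_8$, or a numerical ladder solution in this gauge, to be tested from the quark propagator alone.

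In a magnetic field, neutral mesons couple to the axial current even at zero momentum. This coupling starts as the field times the vacuum form factor and is bounded uniformly in the field and the quark mass. In strong fields it equals the gluon-induced part of the minimal coupling.

These results concern the GCM at leading order in $1/N_c$, at Euclidean momenta, with a field-independent gluon propagator obeying (1). The Feynman-like gauge is essential to (8) and (17), because it removes the tensor terms. At $Q\ne0$ the vacuum bound is relative to $G$, which must still be obtained from (3). When both $B_0$ and $Q$ are non-zero, and for charged mesons in a field, only the convergent series (4) has been established, and its guaranteed rate is slow for light quarks. The Landau gauge and the meson mass shell are not covered.
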